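\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1:} }
\newcommand{\enp}{\hfill$\Box$\medskip}

\title{An Inverse Uncertainty Theorem for\\ Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For a non-zero complex function $f$ on a finite group $G$, write $\mu(f)$ for
the dimension of the span of its translates. When $G$ is abelian this is the
size of the support of $\widehat f$. The uncertainty inequality reads
\[ |\supp(f)|\cdot\mu(f)\ge |G|. \tag{$*$} \]
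We describe the functions for which it is tight up to a constant factor.

\medskip\noindent
{\bf Theorem:} For every $K$ there is a $C$, independent of $G$, such that if
$|\supp(f)|\cdot\mu(f)\le K|G|$ then $f$ is a sum of at most $C$ functions
that attain equality in $(*)$.

\medskip\noindent
A more precise form of this result answers Meshulam's question on a
non-abelian analogue of his refinement of $(*)$, and a question of Bir\'o and
Lev on $\F_p^2$. We also show that the ratio of the two sides of $(*)$ never
lies strictly between $1$ and $4/3$.
\end{abstract}

\section{Introduction}
Throughout, $G$ is a finite group of order $n$, not necessarily abelian, and
$L(G)$ is the space of functions $G\to\C$ with the inner product
$\sum_x f(x)\overline{g(x)}$. The group acts by $\pi(t)f(x)=f(t^{-1}x)$. For
$0\ne f\in L(G)$ put
\[ k=|\supp(f)|,\qquad \mu(f)=\dim\operatorname{span}\{\pi(t)f:t\in G\}. \]
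In Fourier terms $\mu(f)=\sum_\rho\dim\rho\cdot\operatorname{rank}\widehat
f(\rho)$, summed over the irreducible representations, so that
$\mu(f)=|\supp(\widehat f)|$ for abelian $G$. One always has \cite{DS,M92}
\begin{equation}\label{basic} k\,\mu(f)\ge n. \end{equation}
A subgroup $H$, a linear character $\chi$ of $H$ and an element $x\in G$
determine a {\em coset character}: the function that takes $hx$ to $\chi(h)$
for $h\in H$ and vanishes off $Hx$. It has $k=|H|$ and $\mu=n/|H|$. The
multiples of coset characters are the only cases of equality in
(\ref{basic}), see \cite{M92}.

Let $d_1\le k\le d_2$ be the divisors of $n$ nearest to $k$ on either side,
and put $u(n,k)=\frac{n}{d_1d_2}(d_1+d_2-k)$. Building on the case of prime
order \cite{Tao}, Meshulam proved the following.

\begin{theorem}[\cite{M06}]\label{mesh}
If $G$ is abelian then $\mu(f)\ge u(n,k)$.
\end{theorem}

He asked whether, in an arbitrary finite group, (\ref{basic}) can be improved
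for $k$ far from all orders of subgroups.

Later work went in several directions. For abelian $G$, Delvaux and Van Barel
\cite{DV} found the exact minimum of $\mu(f)$ under an upper bound on
$|\supp(f)|$, and Bonami and Ghobber \cite{BG} studied the minimizers in three
families of groups. Feng, Hollmann and Xiang \cite{FHX} added the term
$k-|G_0|$ to the right side of (\ref{basic}), where $G_0$ is the stabilizer of
$\supp(f)$. Chen, Fan and Luo \cite{CFL} refined this and extended it to all
finite groups. Massouli\'e \cite{Ma} considered abelian groups in the range
$k\mu(f)\le(1+\eps)n$ with $\eps$ small. Closest to the present note is the
work of Bir\'o and Lev \cite{BL}, who sharpened Theorem \ref{mesh} for
$G=\F_p^2$ by taking the structure of the supports into account. For a certain
$K>3$, their results give $k\mu(f)\ge Kp^2$ unless $\supp(f)$ or
$\supp(\widehat f)$ is covered by a bounded number of lines. They raised the
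problem of proving this for every $K$.

Our main result covers every $K$ and every finite group.

\begin{theorem}\label{main}
For all $K\ge1$ and $\eps>0$ there is an integer $C=C(K,\eps)$ with the
following property. If $G$ is a finite group and $0\ne f\in L(G)$ satisfies
$k\mu(f)\le Kn$, then $f$ is a linear combination of at most $C$ coset
characters, whose cosets $H_jx_j$ satisfy
\begin{equation}\label{cosets}
|H_j|\ge k/C,\qquad |H_jx_j\setminus\supp(f)|\le\eps|H_j|.
\end{equation}
\end{theorem}

\noindent{\bf Remarks:} (a) The representation of $f$ is exact. Conversely,
any such $f$ has $\mu(f)\le\sum_j n/|H_j|\le C^2n/k$, so the theorem
characterizes the functions with bounded $k\mu(f)/n$. One subgroup does not
suffice, as the difference of the indicators of two non-parallel lines in
$\F_p^2$ shows. The statement resembles the idempotent theorem of Green and
Sanders \cite{GS}, but here $f$ may take arbitrary complex values.

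(b) The problem of Bir\'o and Lev is solved by taking $G=\F_p^2$ and
$\eps=1/2$. Then $k/C\le|H_j|\le2k$, so for $p^2>2C$ the subgroups $G$ and
$\{0\}$ cannot both occur. If $G$ does not occur then $C$ lines cover
$\supp(f)$, and if $\{0\}$ does not occur then $C$ lines cover
$\supp(\widehat f)$. For $p^2\le2C$, the whole plane is covered by $C$ lines.

\medskip
Theorem \ref{main} also answers Meshulam's question. Let $s_1\le k\le s_2$ be
the orders of subgroups of $G$ nearest to $k$ on either side, and put
\[ R(G,k)=\frac{k(s_1+s_2-k)}{s_1s_2}
 =1+\Big(\frac k{s_1}-1\Big)\Big(1-\frac k{s_2}\Big). \]
Theorem \ref{mesh} says that $k\mu(f)\ge R(G,k)\,n$ for abelian $G$.

\begin{theorem}\label{nonab}
There is a non-decreasing function $\Phi:[1,\infty)\to[1,\infty)$, tending to
infinity, such that for every finite group $G$ and every $0\ne f\in L(G)$
\[ k\,\mu(f)\ge\Phi(R(G,k))\cdot n. \]
Every such function satisfies $\Phi(x)=O(\sqrt x)$.
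\end{theorem}

Thus the abelian bound, stated with orders of subgroups, fails in general even
up to a constant factor. Our proof gives no explicit $C$ or $\Phi$. The next
result is explicit, and its second part contains Theorem \ref{mesh}.

\begin{theorem}\label{expl}
Let $G$ be a finite group and $0\ne f\in L(G)$.

\noindent{\rm (i)} The order $d$ of the subgroup $\{t:\pi(t)f\in\C f\}$
divides $k$, and
\[ k\,\mu(f)\ge\frac{3k-2d}{2k-d}\cdot n. \]
In particular $k\mu(f)\ge\frac43n$ unless $f$ is a multiple of a coset
character.

\noindent{\rm (ii)} If $d_2\le3d_1$, or if $G$ is the direct product of a
$p$-group and an abelian group, then $\mu(f)\ge u(n,k)$.
\end{theorem}

The constant $4/3$ is attained by the function $(1,-1,0)$ on $\mathbb Z_3$.
Part (i) is stronger than Theorem \ref{mesh} whenever $d_1<k<d_2<3d_1$.

We prove Theorem \ref{main} by passing to a limit. Fix a non-principal
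ultrafilter on $\mathbb N$, to which ``$\lim$'' and ``for most $i$'' will
refer. Let $G_i$ be finite groups of orders $n_i$ and let $k_i$ be positive
integers. In this setting an element, set, subgroup or character is a sequence
of such objects, one for each $G_i$. Operations are termwise, and sequences
that agree for most $i$ are identified. The {\em measure} of a set $A=(A_i)$
is $m(A)=\lim|A_i|/k_i$, and $A$ is {\em bounded} if $m(A)<\infty$.

Let $\cH$ be the Hilbert space of norm-bounded sequences $v_i\in L(G_i)$,
modulo those with $\lim\|v_i\|=0$. Any uniformly bounded sequence of operators
acts on $\cH$. Examples are $\pi(t)$ and the operator $P_A$ of multiplication
by $1_A$. A sequence $V=(V_i)$ of $\pi$-invariant subspaces is
{\em admissible} if $\lim k_i\dim V_i/n_i<\infty$. It defines a closed
subspace of $\cH$, also denoted $V$, and we put
\[ E_V(A)=\{v\in V:P_Av=v\}. \]
A {\em type} is a pair $\tau=(H,\chi)$, where $H$ is a subgroup with
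$0<m(H)<\infty$ and $\chi$ is a linear character of $H$. A {\em packet} of
type $\tau$ on $Hx$ is the sequence of coset characters determined by
$H_i,\chi_i,x_i$, normalized to have norm $1$. We say that the packet, or its
coset, {\em lies in} a set $S$ if $m(Hx\setminus S)=0$.

The proof rests on two propositions. The first gives the required structure up
to an error tending to zero, and the second removes the error.

\begin{proposition}\label{approx}
If $V$ is admissible and $S$ is bounded, then every vector of $E_V(S)$ is a
finite linear combination in $\cH$ of packets lying in $S$.
\end{proposition}

\begin{proposition}\label{exact}
Let $V$ be admissible, let $S$ be bounded, and let $f_i\in V_i$ be supported
in $S_i$. Then there are finitely many packets lying in $S$ such that, for
most $i$, the function $f_i$ is a linear combination of their $i$-th terms.
\end{proposition}

\pf{Proof of Theorem \ref{main}} If the theorem fails for some $K$ and $\eps$,
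choose for each $i$ a pair $(G_i,f_i)$ for which it fails with $C=i$. Let
$S_i=\supp(f_i)$, let $k_i=|S_i|$, and let $V_i$ be the span of the translates
of $f_i$. Then $m(S)=1$ and $V$ is admissible. Proposition \ref{exact}
supplies finitely many packets, on cosets $Hx$ with $m(H)>0$ and
$m(Hx\setminus S)=0$. For most $i$ their number is at most $i$, and their
$i$-th terms satisfy (\ref{cosets}) with $C=i$ and have $f_i$ in their span.
This contradicts the choice of $f_i$. \enp

Section \ref{s:trace} contains two finite estimates and the proof of Theorem
\ref{expl}(i). Propositions \ref{approx} and \ref{exact} occupy Sections
\ref{s:approx} and \ref{s:exact}. Theorems \ref{nonab} and \ref{expl}(ii) are
proved in Section \ref{s:orders}.

\section{Two Trace Estimates}\label{s:trace}
Let $0\ne V\subset L(G)$ be a $\pi$-invariant subspace with orthogonal
projection $Q$. We write $\|X\|_{\HS}^2=\tr(X^*X)$. Both of the following
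claims are standard, the second being a form of Welch's bound \cite{We}.

\begin{claim}\label{trace}
Let $A\subset G$. If an operator $X$ commutes with all left translations, or
with all right translations, then
$\|XP_A\|_{\HS}^2=\frac{|A|}n\|X\|_{\HS}^2$. In particular, orthonormal
vectors $v_j\in V$ satisfy $\sum_j\|P_Av_j\|^2\le|A|\dim V/n$.
\end{claim}
\pf{Proof} The norm of $X1_{\{x\}}$ does not depend on $x$. For the second
assertion note that
$\sum_j\|P_Av_j\|^2\le\|P_AQ\|_{\HS}^2=\|QP_A\|_{\HS}^2$. \enp

\begin{claim}\label{welch}
Every $v\in L(G)$ satisfies
$\sum_{t\in G}|\langle\pi(t)v,v\rangle|^2\ge n\|Qv\|^4/\dim V$.
\end{claim}
\pf{Proof} Let $Mw=\sum_t\langle w,\pi(t)v\rangle\pi(t)v$. Then
$\tr(MQ)=n\|Qv\|^2$ and $\tr(M^2)=n\sum_t|\langle\pi(t)v,v\rangle|^2$. Now use
$\tr(MQ)^2\le\tr(M^2)\tr(Q)$. \enp

\pf{Proof of Theorem \ref{expl}(i)} Assume $\|f\|=1$. Let $S=\supp(f)$, let
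$V$ be the span of the translates of $f$, and put $N=n/\mu(f)\le k$. The
subgroup $H=\{t:\pi(t)f\in\C f\}$ satisfies $HS=S$, so $d$ divides $k$. If
$t\notin H$ then $f$ and $\pi(t)f$ span a two-dimensional subspace of $V$
supported in $S\cup tS$. Claim \ref{trace} gives $|S\cup tS|\ge2N$, that is,
\[ |S\cap tS|\le2(k-N)\qquad(t\notin H). \]
The numbers $w(t)=\sum_x|f(x)f(t^{-1}x)|^2$ sum to $1$, and by Cauchy--Schwarz
\[ |\langle\pi(t)f,f\rangle|^2\le|S\cap tS|\,w(t). \]
For $t\in H$ the left side equals $1$, so $w(t)\ge1/k$. Hence by Claim
\ref{welch}
\[ N\le d+2(k-N)\sum_{t\notin H}w(t)\le d+2(k-N)(1-d/k). \]
This rearranges to $N(3k-2d)\le k(2k-d)$, as required. If $d=k$ then $S$ is a
single coset of $H$ and $f$ is a multiple of a coset character. Otherwise
$d\le k/2$, and then $(3k-2d)/(2k-d)\ge4/3$. \enp

\section{Finding a Subgroup}\label{s:approx}
We return to the limit setting, where the following observation will be used
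several times.
\begin{itemize}
\item[(M)] Let $\Psi_i\ge0$ be functions on finite non-empty sets $\Omega_i$.
Then $\lim\Psi_i(\omega_i)$ attains its infimum and its supremum over the
sequences $\omega_i\in\Omega_i$, since we can optimize termwise. In
particular, if the limit is always $0$ then $\lim\max\Psi_i=0$.
\end{itemize}
Fix an admissible $V$ with orthogonal projection $Q$, a bounded set $S$, and a
real $\kappa>\lim k_i\dim V_i/n_i$. Write $E=E_V$. By Gram--Schmidt, a finite
orthonormal system $\{v_j\}$ in $V$ is represented by orthonormal systems in
most $V_i$. So Claim \ref{trace} gives
\begin{equation}\label{hs} \sum_j\|P_Av_j\|^2\le\kappa\,m(A). \end{equation}
It follows that for bounded $A$ the operator $P_AQ$ is Hilbert--Schmidt, hence
compact, that $\dim E(A)\le\kappa m(A)$, and that $E(A)$ does not change when
$A$ is altered by a set of measure $0$. Also $\pi(t)E(A)=E(tA)$.

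The idea of playing this finite dimension against small translations of the
support is due to Amrein and Berthier \cite{AB}, who used it on
$\mathbb R^d$.

\begin{claim}\label{gap}
For every bounded $A$ there is a $\gamma>0$ such that $E(B)\subset E(A)$
whenever $m(B\setminus A)<\gamma$.
\end{claim}
\pf{Proof} The operator $QP_AQ$ is a compact positive contraction whose fixed
space is $E(A)$. So there is a $\beta>0$ with $\|P_Av\|^2\le1-\beta$ for all
unit vectors $v\in V$ orthogonal to $E(A)$. If such a $v$ belongs to
$E(A\cup B)$ then (\ref{hs}) gives $1\le1-\beta+\kappa m(B\setminus A)$. Hence
$E(A\cup B)=E(A)$ when $m(B\setminus A)<\gamma=\beta/\kappa$. \enp

In our setting small translations are not given in advance. We produce them by
a dichotomy in the spirit of concentration-compactness \cite{Li}. Call
$0\ne v\in E(S)$ {\em indecomposable} if, for every set $B$, the condition
$P_Bv\in V$ implies $P_Bv\in\{0,v\}$.

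\begin{claim}\label{compact}
Let $v\in E(S)$ be an indecomposable unit vector and let $c>0$. Then the
translates $\pi(t)v$ with $|\langle\pi(t)v,v\rangle|\ge c$ form a precompact
subset of $\cH$.
\end{claim}
\pf{Proof} Let $v^{(j)}=\pi(t^{(j)})v$, $j=1,2,\dots$, be such translates.
After passing to a subsequence they converge weakly to some $w\in V$, and
$w\ne0$. It suffices to show that $\|w\|=1$, since the convergence is then in
norm.

Let $\eta>0$. As $w$ is in the closed span of the $v^{(j)}$, some finite union
$W$ of the sets $t^{(j)}S$ satisfies $\|w-P_Ww\|<\eta$. Since $P_WQ$ is
compact, $P_Wv^{(j)}\to P_Ww$ in norm. So for $t=t^{(j)}$ with $j$ large, the
set $B=t^{-1}W$ satisfies $\|P_Bv-\pi(t^{-1})w\|<2\eta$. As
$\pi(t^{-1})w\in V$, we get
\[ \|(1-Q)P_Bv\|+\big|\,\|P_Bv\|-\|w\|\,\big|<4\eta. \]
By (M) the left side vanishes for some set $B$. Then $P_Bv\in V$ and
$\|P_Bv\|=\|w\|\ne0$. Hence $P_Bv=v$ and $\|w\|=1$. \enp

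\begin{claim}\label{subgroup}
Let $v\in E(S)$ be an indecomposable unit vector. There are a subgroup $H$
with $0<m(H)<\infty$ and a finite union $U$ of cosets $Hx$ lying in $S$ such
that $v\in E(U)$.
\end{claim}
\pf{Proof} Let $\alpha$ be the infimum of $m(A)$ over the sets $A\subset S$
with $P_Av=v$. By (\ref{hs}), $\alpha>0$. Applying (M) to
$\|v-P_Av\|+|m(A)-\alpha|$ gives a set $A$ that attains the infimum. Let
$\gamma$ be given by Claim \ref{gap} for this $A$. There is a $\delta>0$ such
that
\begin{equation}\label{small}
B\subset A,\ \ \|P_Bv\|<\delta\quad\Longrightarrow\quad m(B)<\gamma.
\end{equation}
Indeed, otherwise (M), applied to $\|P_Bv\|+\max\{0,\gamma-m(B)\}$, gives a
$B\subset A$ with $P_Bv=0$ and $m(B)\ge\gamma$. The set $A\setminus B$ then
contradicts the minimality of $A$.

Next we show that
\begin{equation}\label{jump}
m(tA\setminus A)<\gamma\quad\Longrightarrow\quad m(tA\setminus A)=0.
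\end{equation}
By Claim \ref{gap} the hypothesis gives $E(tA)\subset E(A)$. The two spaces
have the same finite dimension, so $v\in E(tA)$. Thus $P_{A\cap tA}v=v$, and
minimality gives $m(A\cap tA)=m(A)$.

Define $H_i=\{t\in G_i:|tA_i\setminus A_i|\le\gamma k_i/2\}$. By (\ref{jump})
and (M),
\begin{equation}\label{inv}
\lim\max_{t\in H_i}|tA_i\setminus A_i|/k_i=0.
\end{equation}
Since $|stA_i\setminus A_i|\le|sA_i\setminus A_i|+|tA_i\setminus A_i|$, the
set $H_i$ is closed under multiplication for most $i$. So $H$ is a subgroup.
It contains every $t$ with $\|\pi(t)v-v\|<\delta$: for such $t$ we have
$\|P_{A\setminus tA}v\|<\delta$, so
$m(tA\setminus A)=m(A\setminus tA)<\gamma$ by (\ref{small}), and (\ref{jump})
applies.

To see that $m(H)>0$, represent $v$ by unit vectors $v_i$ supported in $A_i$.
Put
\[ \phi_i(t)=|\langle\pi(t)v_i,v_i\rangle|,\qquad c=\frac1{2\kappa\alpha},
\qquad T_i=\{t\in G_i:\phi_i(t)\ge c\}. \]
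We have $\sum_t\phi_i(t)\le(\sum_x|v_i(x)|)^2\le|A_i|$. Therefore Claim
\ref{welch} gives
\[ n_i\|Q_iv_i\|^4/\dim V_i\le\sum_t\phi_i(t)^2\le|T_i|+c|A_i|. \]
Dividing by $k_i$ we obtain $m(T)\ge1/(2\kappa)$. By Claim \ref{compact} there
are $t^{(1)},\dots,t^{(l)}$ such that for each $t\in T$ the vector $\pi(t)v$
is at distance less than $\delta$ from some $\pi(t^{(j)})v$, whence
$t\in t^{(j)}H$. As this holds for every sequence $t_i\in T_i$, we have
$T_i\subset\bigcup_jt^{(j)}_iH_i$ for most $i$. So $m(H)\ge m(T)/l>0$.

Finally let $U_i$ be the union of the cosets $H_ix$ in which $A_i$ has density
greater than $1/2$. A coset in which the density is $\theta$ contributes
$\min\{\theta,1-\theta\}|H_i|$ to $|A_i\triangle U_i|$. It contributes
$\theta(1-\theta)|H_i|$, at least half as much, to the average of
$|tA_i\setminus A_i|$ over $t\in H_i$. So $m(A\triangle U)=0$ by (\ref{inv}).
Consequently $v\in E(U)$, $m(U\setminus S)=0$ and $m(H)\le m(U)=\alpha$, and
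$U$ consists of $\alpha/m(H)$ cosets. \enp

\pf{Proof of Proposition \ref{approx}} Let $0\ne v\in E(S)$, and consider the
partitions of $S$ into finitely many sets $B$ with $0\ne P_Bv\in V$. They have
at most $\dim E(S)$ parts. In a partition with the most parts every $P_Bv$ is
indecomposable. So we may assume that $v$ is an indecomposable unit vector.
Take $H$ and $U$ from Claim \ref{subgroup}.

The positive operator $X_i=P_{U_i}Q_iP_{U_i}$ commutes with $\pi(H_i)$ and has
trace $|U_i|\dim V_i/n_i$. Let $Y_i$ be the sum of its eigenspaces with
eigenvalue greater than $1/2$. Then $Y_i$ is $H_i$-invariant and consists of
functions supported in $U_i$, and $\dim Y_i\le2\kappa m(U)$ for most $i$. The
distance from $v_i$ to $Y_i$ is at most $2\|v_i-X_iv_i\|$, which has limit
$0$. So we may take $v_i\in Y_i$.

By Jordan's theorem \cite[Theorem 14.12]{Is}, a finite subgroup of
$\mathrm{GL}_d(\C)$ has an abelian subgroup whose index is bounded in terms of
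$d$. Hence $H$ has a subgroup $L$ of bounded index such that $Y_i$ has an
orthonormal basis of common eigenvectors of $\pi(L_i)$. The restriction of
such an eigenvector to a coset $L_ix\subset U_i$ is a normalized coset
character times a scalar of modulus at most $1$. So $v_i$ is a combination of
a bounded number of normalized coset characters on cosets $L_ix\subset U_i$,
with bounded coefficients. Taking the limits of the coefficients completes the
proof. \enp

\section{Removing the Error Term}\label{s:exact}
A {\em restriction} of a type $(H,\chi)$ is a type $(L,\chi|_L)$ with
$L\le H$. Two types are {\em equivalent} if they have a common restriction.
This is an equivalence relation, because subgroups $L,L'\le H$ satisfy
$m(L\cap L')\ge m(L)m(L')/m(H)$. For $\tau=(H,\chi)$ let $e_\tau$ be the
sequence of operators
\[ e_{\tau,i}=\frac1{|H_i|}\sum_{t\in H_i}\chi_i(t)\pi(t). \]
Here $e_{\tau,i}$ is the orthogonal projection onto the span of the coset
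characters belonging to $(H_i,\chi_i)$. It preserves $\pi$-invariant subspaces
and commutes with right translations. If $\sigma=(L,\chi|_L)$ is a restriction
of $\tau$ then $e_\sigma e_\tau=e_\tau$, and $e_\tau$ takes a packet of type
$\sigma$ on $Lx$ to a multiple of a packet of type $\tau$ on $Hx$.

\begin{claim}\label{orth}
{\rm (i)} If $\tau$ and $\sigma$ are inequivalent then $e_\tau$ annihilates,
in $\cH$, every packet of type $\sigma$.

\noindent{\rm (ii)} Let $\tau_1,\dots,\tau_r$ be pairwise inequivalent, and
let $J_i$ be the orthogonal projection onto the sum of the ranges of the
$e_{\tau_a,i}$. Then $J_i$ preserves $\pi$-invariant subspaces, and
$JP_B=\sum_ae_{\tau_a}P_B$ on $\cH$ for every bounded $B$.
\end{claim}
\pf{Proof} Let $\tau=(H,\chi)$ and $\sigma=(L,\psi)$. Then
\[ \|e_{\tau,i}e_{\sigma,i}\|_{\HS}^2=\tr(e_{\tau,i}e_{\sigma,i})
=\frac{n_i}{|H_i||L_i|}\sum_{t\in H_i\cap L_i}\chi_i(t)\overline{\psi_i(t)}. \]
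Either the sum is zero for most $i$, or $\chi=\psi$ on $H\cap L$, in which
case $m(H\cap L)=0$. In both cases
\begin{equation}\label{tr0}
\lim\frac{k_i}{n_i}\tr(e_{\tau,i}e_{\sigma,i})=0.
\end{equation}
By Claim \ref{trace}, $e_\tau e_\sigma P_B=0$ on $\cH$ for bounded $B$. This
proves (i).

The operator $J_i$ is the range projection of the positive operator
$\sum_ae_{\tau_a,i}$, and so is a polynomial in it. Hence it preserves
$\pi$-invariant subspaces and commutes with right translations. Moreover
\[ \Big\|J_i-\sum_ae_{\tau_a,i}\Big\|_{\HS}^2
=\tr J_i-\sum_a\tr e_{\tau_a,i}+\sum_{a\ne b}\tr(e_{\tau_a,i}e_{\tau_b,i}), \]
and $\tr J_i\le\sum_a\tr e_{\tau_a,i}$. So (ii) follows from (\ref{tr0}) and
Claim \ref{trace}. \enp

\pf{Proof of Proposition \ref{exact}} For a type $\tau=(H,\chi)$, at most
$m(S)/m(H)$ cosets $Hx$ lie in $S$. Let $S_H$ be their union, and let
$D_\tau\subset\cH$ be the span of the packets of type $\tau$ on these cosets.
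Packets of the same type on the same coset are proportional, so $D_\tau$ is
spanned by finitely many packets. If $\sigma=(L,\chi|_L)$ is a restriction of
$\tau$, then $S_H\subset S_L$ and $D_\tau\subset D_\sigma$.

We first choose the packets. Apply Proposition \ref{approx} to a basis of the
finite-dimensional space $E_V(S)$, and replace equivalent types by a common
restriction. This gives pairwise inequivalent types $\tau_a=(H_a,\chi_a)$,
$1\le a\le r$, with
\[ E_V(S)\subset D:=D_{\tau_1}+\dots+D_{\tau_r}. \]
Let $\gamma$ be given by Claim \ref{gap} for $V$ and $S$. All the numbers
$m(S_L)$ are at most $m(S)$. So after restricting each $\tau_a$ further we may
assume that
\begin{equation}\label{near}
m(S_L\setminus S_{H_a})<\gamma\qquad\mbox{for all }L\le H_a\mbox{ with }m(L)>0.
\end{equation}
Write $e_a=e_{\tau_a}$. By Claim \ref{orth}(i), $\sum_ae_a$ acts as the
identity on $D$. Fix finitely many packets of the types $\tau_a$ that lie in
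$S$ and span $D$, and let $D_i\subset L(G_i)$ be the span of their $i$-th
terms. We will show that $f_i\in D_i$ for most $i$.

Suppose not. Normalizing the component of $f_i$ orthogonal to $D_i$ gives a
unit vector $g\in\cH$ orthogonal to $D$. Let $V'_i$ be spanned by $V_i$ and
the translates of $D_i$. A packet with subgroup $H$ adds at most $n_i/|H_i|$
to the dimension, so $V'$ is admissible, and
\[ g\in E_{V'}(S\cup S_{H_1}\cup\dots\cup S_{H_r})=E_{V'}(S). \]
Apply Proposition \ref{approx} to $V'$ and again pass to common restrictions,
this time including the $\tau_a$. We obtain
\[ g=g^{(1)}+\dots+g^{(s)},\qquad g^{(b)}\in D_{\sigma_b}, \]
where $s\ge r$, the types $\sigma_b$ are pairwise inequivalent, and
$\sigma_a=(L_a,\chi_a|_{L_a})$ is a restriction of $\tau_a$ for $a\le r$.

Let $J$ be as in Claim \ref{orth}(ii). Since $1-J_i$ annihilates $D_i$ and
preserves $V_i$, we have $(1-J)g\in V$. By Claim \ref{orth},
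\[ (1-J)g=\sum_{a\le r}(1-e_a)g^{(a)}+\sum_{b>r}g^{(b)}. \]
Applying the projections $e_{\sigma_b}$, which preserve $V$, separates the
terms:
\begin{equation}\label{sep}
(1-e_a)g^{(a)}\in V\quad(a\le r),\qquad g^{(b)}\in V\quad(b>r).
\end{equation}
We treat the two kinds of terms in turn.

\medskip\noindent
(1) $b>r$. By (\ref{sep}), $g^{(b)}\in E_V(S)\subset D$. But $e_{\sigma_b}$
fixes $g^{(b)}$ and annihilates $D$, so $g^{(b)}=0$.

\medskip\noindent
(2) $a\le r$. Let $t\in H_a$, and put $X=\chi_a(t)\pi(t)-1$ and $w=Xg^{(a)}$.
Note that $Xe_a=e_aX=0$. Thus $w=X(1-e_a)g^{(a)}\in V$ by (\ref{sep}), and so
$w\in E_V(S\cup tS_{L_a})$. Since $tS_{H_a}=S_{H_a}$, it follows from
(\ref{near}) that
\[ m(tS_{L_a}\setminus S)\le m(tS_{L_a}\setminus S_{H_a})
=m(S_{L_a}\setminus S_{H_a})<\gamma. \]
By the choice of $\gamma$ we get $w\in E_V(S)\subset D$, and hence
$w=\sum_{c\le r}e_cw$. Now $e_aw=0$. Also $w$ is a combination of packets
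whose types are the restrictions of $\tau_a$ to $L_a$ and to $tL_at^{-1}$, so
$e_cw=0$ for $c\ne a$. Therefore $w=0$.

We have shown that $\chi_a(t)\pi(t)g^{(a)}=g^{(a)}$ for every $t\in H_a$. By
(M) the corresponding termwise errors tend to $0$ uniformly in $t$, and
averaging gives $g^{(a)}=e_ag^{(a)}$. So $g^{(a)}$ is a finite combination of
packets of type $\tau_a$ on distinct cosets. A packet has constant modulus on
its coset, and $P_Sg^{(a)}=g^{(a)}$. Hence each packet with a non-zero
coefficient lies in $S$, and $g^{(a)}\in D$.

\medskip
It follows that $g\in D$, although $g$ is a unit vector orthogonal to $D$.
This contradiction completes the proof. \enp

\section{Orders of Subgroups and Divisors}\label{s:orders}
In this section all groups are finite.

\pf{Proof of Theorem \ref{nonab}} We first show that $k\mu(f)\le Kn$ implies
$R(G,k)\le C=C(K,1/5)$. Take the cosets $H_jx_j$ of Theorem \ref{main} with
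$\eps=1/5$. If some $|H_j|\le k$, then $s_1\ge k/C$ and
$R(G,k)\le k/s_1\le C$.

Otherwise $k<|H_j|\le\frac54k$ for all $j$. If $|H_j|\ge|H_{j'}|$ then
\[ |H_jx_j\cap H_{j'}x_{j'}|\ge\tfrac45(|H_j|+|H_{j'}|)-k>\tfrac12|H_j|. \]
The intersection is a coset of $H_j\cap H_{j'}$, so the two cosets coincide.
Thus all the cosets equal one coset $Hx$, and $h\mapsto f(hx)$ is a
combination of exactly $l\le C$ linear characters of $H$. This function
factors through the abelian group $H/[H,H]$, which is non-trivial because
$0<k<|H|$. Let $p$ be the least prime dividing the order of this group.
Theorem \ref{mesh}, applied on the dual of $H/[H,H]$, gives
$k/|H|\ge1-(l-1)/p$ for $l\le p$, and for $l>p$ this inequality is trivial. As
$s_2\le|H|$, we get $1-k/s_2\le(l-1)/p$. On the other hand $H$ has a subgroup
of order $|H|/p\le k$, so $k/s_1\le p$. Hence $R(G,k)\le l\le C$.

Define $\Phi(x)$ as the infimum of $k\mu(f)/n$ over all pairs $(G,f)$ with
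$R(G,k)\ge x$. It is non-decreasing, and by the above it tends to infinity.
The following examples show that it is finite and prove the last assertion of
the theorem.

Let $r\ge3$ and let $G=\mathrm{Sp}_{2r}(3)$ act on $W=\F_3^{2r}$. Every proper
subgroup of $G$ has index at least $(9^r-1)/2$, see \cite{Co}. The Weil
representation \cite{Ge} is a unitary representation $\rho$ of $G$ of
dimension $3^r$. It comes with unitary operators $T(w)$, $w\in W$, such that
\[ \rho(g)T(w)\rho(g)^{-1}=T(gw),\qquad \tr(T(w)T(w')^*)=3^r\delta_{w,w'}, \]
and $T$ restricts to a representation of each Lagrangian subspace. Fix a
Lagrangian $L$. For a character $\psi$ of $L$, the operator
$3^{-r}\sum_{w\in L}\psi(w)T(w)$ is an orthogonal projection of trace $1$. Let
$v_\psi$ be a unit vector in its range, and put
$f_\psi(g)=\langle\rho(g)v_1,v_\psi\rangle$. Then $\mu(f_\psi)\le3^r$, and
taking the trace of a product of two rank one projections gives
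\[ |f_\psi(g)|^2=3^{-r}\sum_{w\in L\cap gL}\psi(w). \]
So $f_\psi(g)\ne0$ exactly when $\psi$ is trivial on $L\cap gL$. Of the
$\prod_{j=1}^r(3^j+1)$ Lagrangians, which $G$ permutes transitively,
$3^{r(r+1)/2}$ meet $L$ trivially. The proportion of $g$ with $L\cap gL=0$ is
therefore $\theta=\prod_{j=1}^r(1+3^{-j})^{-1}\in(\frac12,\frac34]$. For any
other $g$, at most a third of the $\psi$ are trivial on $L\cap gL$. Hence some
$f_\psi$ has
\[ \tfrac12<k/n\le\theta+\tfrac13(1-\theta)\le\tfrac56. \]
For this function $s_2=n$ and
$R(G,k)\ge\frac k{s_1}(1-\frac kn)\ge(9^r-1)/24$, while
$k\mu(f_\psi)/n\le3^r$. So any $\Phi$ as in the theorem satisfies
$\Phi((9^r-1)/24)\le3^r$, and monotonicity gives $\Phi(x)=O(\sqrt x)$. \enp

\pf{Proof of Theorem \ref{expl}(ii)} Suppose that $d_2\le3d_1$. If $k$ divides
$n$ then the assertion is (\ref{basic}). Otherwise part (i) gives
\[ \frac{k\mu(f)}n\ge\frac43\ge\frac{(d_1+d_2)^2}{4d_1d_2}
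\ge\frac{k(d_1+d_2-k)}{d_1d_2}. \]

For direct products we follow the induction of \cite{M06}. It is shown there
that $u(n,k)$, which is non-increasing in $k$, satisfies
\begin{equation}\label{subm}
u(a,s)\,u(b,t)\ge u(ab,st)\qquad(1\le s\le a,\ 1\le t\le b).
\end{equation}
First let $G$ be a $p$-group. As in Frenkel's proof of Chebotar\"ev's theorem
\cite{Fr}, we reduce modulo $p$. Extend the $p$-adic valuation to $\C$, divide
$f$ by a value of least valuation, and pass to the residue field $F$. The
result is non-zero, and neither its support nor the rank $\mu(f)$ of the
matrix $(f(t^{-1}x))$ has grown. So it suffices to show that
$\mu(f)=\dim FGf\ge u(n,k)$ for $0\ne f\in FG$. We use induction on $n$, the
case $n=1$ being trivial.

Let $z$ generate a central subgroup $Z$ of order $p$, and put $y=z-1$, so that
$y^p=0$. Write $f=y^jf'$ with $j<p$ maximal. If $\supp(f)$ meets $t$ cosets of
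$Z$, we may take $f'$ supported on these cosets. Its image $\bar f$ in
$FG/yFG=F[G/Z]$ is non-zero and has support of size at most $t$. For
$j\le l<p$ the left ideal $FGf$ contains $y^lFGf'$, and multiplication by
$y^l$ identifies $F[G/Z]$ with $y^lFG/y^{l+1}FG$. Hence
$\mu(f)\ge(p-j)\mu(\bar f)$.

On each of the $t$ cosets, $f$ is given by a non-zero polynomial
$\sum_{a=0}^{p-1}c_az^a$ divisible by $(z-1)^j$. Then $\sum_ac_aa^l=0$ for
$0\le l<j$, so by Vandermonde's determinant at least $j+1$ of the $c_a$ are
non-zero. Thus $(j+1)t\le k$, and by induction and (\ref{subm})
\[ \mu(f)\ge u(p,j+1)\,u(n/p,t)\ge u(n,k). \]

Now let $G=\Gamma\times A$ with $\Gamma$ a $p$-group and $A$ abelian, and let
$0\ne f\in L(G)$. Suppose that $t$ of the functions $f_x=f(x,\cdot)$,
$x\in\Gamma$, are non-zero. One of these has support of size $s\le k/t$. For
$\eta\in\widehat A$ put $F_\eta(x)=\widehat{f_x}(\eta)$, so that
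$\mu(f)=\sum_\eta\mu(F_\eta)$. By Theorem \ref{mesh} at least $u(|A|,s)$ of
the $F_\eta$ are non-zero, and each has support of size at most $t$. Hence
$\mu(f)\ge u(|A|,s)\,u(|\Gamma|,t)\ge u(n,k)$. \enp

\section{Concluding Remarks}
Proposition \ref{approx} needs only approximate vanishing outside $S$, and so
it also gives a stable inequality. For all $K$ and $\eps$ there is a $C$ with
the following property. Let $V\subset L(G)$ be $\pi$-invariant, and let
$S\subset G$ satisfy $|S|\dim V\le Kn$. Suppose that no coset $Hx$ with
$|H|\ge|S|/C$ has $|Hx\setminus S|\le\eps|H|$. Then
\[ \|v\|\le C\,\|P_{G\setminus S}\,v\|\qquad\mbox{for all }v\in V. \]
Indeed, counterexamples with $C=i$ and $k_i=|S_i|$ would give a unit vector in
$E_V(S)$, while no packet would lie in $S$.

The main open problem is quantitative. Can $C(K,1/5)$ be taken polynomial in
$K$? If so, the proof of Theorem \ref{nonab} would give $\Phi(x)\ge cx^c$ for
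some $c>0$, and the symplectic groups show that the exponent cannot exceed
$1/2$. Those examples concern orders of subgroups. We do not know whether the
bound $\mu(f)\ge u(n,k)$, stated with divisors of $n$, holds in every finite
group.

\end{document}
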